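\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dend}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Coxeter transformations of Tamari posets\\ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A short proof is given of Chapoton's theorem that the Coxeter
  transformation of a Tamari poset squares, up to sign, to the
  anticyclic map of the dendriform operad. It comes down to one
  telescoping sum and one partial fraction expansion.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Two linear maps act on the span of the planar binary trees with $n$
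vertices: the map $\tau$ of the anticyclic dendriform operad and the
Coxeter transformation $\theta$ of the Tamari poset. Chapoton
\cite{coxeter} proved that $\tau=(-1)^n\theta^2$, which makes $\theta$
periodic.

His proof follows $\theta$ through three associative products on
trees. It needs a theorem of Hivert, Novelli and Thibon \cite{hnt} on
products of Tamari intervals, a recursive characterization of $\tau$,
and an induction involving both $\theta$ and $\theta^{-1}$. The same
products underlie his second proof of periodicity \cite{ternaire}.
Rognerud \cite{rognerud} lifted periodicity to the derived category
by showing, as Chapoton had conjectured, that the Serre functor acts on
noncrossing trees by a planar duality whose square is a rotation.
Kleinau \cite{kleinau} extended this periodicity to all Cambrian
lattices.

The proof below uses none of these results. We attach two fractions
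$\phi(T)$ and $\psi(T)$ to each tree. Both have sums over lower Tamari
intervals that factor completely, and a reflection gives the sums over
upper intervals. On comparing the four products, one sees that, up to
sign, $\theta$ turns $\phi$ into $\psi$ and turns $\psi$ into $\phi$
with its variables rotated. This rotation is $\tau$.

The map $\phi$ and its relation to $\tau$ are due to Chapoton
\cite{moulds}; we include the short verification, in which the Tamari
order plays no part. Once translated into sums over linear extensions,
the product formulas are cases of known identities, due to Chapoton,
Hivert, Novelli and Thibon \cite{chnt} for $\phi$ and to Greene
\cite{greene} for $\psi$. Boussicault, F\'eray, Lascoux and Reiner
\cite{bflr} related these two kinds of sums to dual cones. Here the
formulas are proved directly. What seems to be new is the use of $\psi$
as the halfway step, which gives the theorem at once. It can be viewed
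as an elementary counterpart of the planar duality in \cite{rognerud}.

Sections 1 to 4 set up trees, posets, the operad and the Coxeter
transformation. The theorem is stated and proved in Section
\ref{periodicity}. The ground field $\kk$ is arbitrary.

\section{Planar binary trees}

A planar binary tree is either the trivial tree $|$ or a tree
$A\vee B$, made of a root vertex carrying a left subtree $A$ and a
right subtree $B$. Leaves are not counted as vertices, and the degree
is the number of vertices. We write $Y=|\vee|$.

Let $T$ have degree $n$. Number its vertices $1,\dots,n$ from left to
right, so that each vertex comes after its left subtree and before its
right subtree. The subtree rooted at $i$ then has vertex set
\[
  \{\,j : \ell_i<j<r_i\,\},\qquad\text{where}\quad
  0\le \ell_i<i<r_i\le n+1 .
\]
The sequence $(\ell_i)$ determines $T$: the root is the largest $i$
with $\ell_i=0$, and its two subtrees are recovered in the same way.

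The \emph{right branch} of $T$ is the set $K=\{k : r_k=n+1\}$ of
vertices on the path from the root to the rightmost leaf. Its largest
element is $n$, and for $k\in K$ the number $\ell_k$ is the predecessor
of $k$ in $K\cup\{0\}$.

One can cut $T$ at any $k\in K$. Let $T_{>k}$ be the right subtree of
$k$, and let $T_{<k}$ be obtained from $T$ by replacing the subtree
rooted at $k$ with the left subtree of $k$. If the vertices keep their
numbers, cutting changes no $\ell_i$, and it changes $r_i$ only for
$i\in K$ with $i<k$, where $r_i$ becomes $k$.

\section{Tamari posets}

A \emph{rotation at $j$} replaces a subtree $(C\vee D)\vee E$ with root
$j$ by $C\vee(D\vee E)$. The Tamari poset $\TT(n)$ consists of the
trees of degree $n$, with $U\le T$ when a sequence of rotations leads
from $U$ to $T$. The mirror image $T\mapsto\overline{T}$ reverses this
order. We need just one other property, a form of the classical
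description of the order in \cite{huang}.

\begin{lemma}
  \label{cut}
  Let $T$ and $A\vee B$ be in $\TT(n)$, and let $k$ be the root of
  $A\vee B$. Then $A\vee B\le T$ if and only if $k$ is on the right
  branch of $T$, $A\le T_{<k}$ and $B\le T_{>k}$.
\end{lemma}

\begin{proof}
  Let $k$ be on the right branch of a tree $U$. A rotation at $j$ keeps
  $k$ on the right branch. It acts on the pair $(U_{<k},U_{>k})$ by a
  rotation in the first tree if $j<k$, by a rotation in the second if
  $j>k$, and trivially if $j=k$. Starting from $U=A\vee B$, this shows
  that the conditions are necessary.

  Conversely, if $k$ is on the right branch of $T$ and is not the root,
  undoing a rotation at $k$ moves it one step along that branch towards
  the root. Repeating this gives $T_{<k}\vee T_{>k}\le T$, and the
  conditions imply $A\vee B\le T_{<k}\vee T_{>k}$.
\end{proof}

\section{The dendriform operad}

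\subsection{The anticyclic map}

The dendriform operad $\dend$ is the non-symmetric operad generated by
two binary operations $\prec$ and $\succ$, with sum $*$, subject to
\begin{equation}
  \label{relations}
  \begin{aligned}
    (a\prec b)\prec c&=a\prec(b*c),\\
    (a\succ b)\prec c&=a\succ(b\prec c),\\
    (a*b)\succ c&=a\succ(b\succ c).
  \end{aligned}
\end{equation}
Following Loday \cite{loday}, the trees of degree $n\ge1$ are
identified with a basis of $\dend(n)$: the tree $Y$ is the unit, and
$A\vee B=(A\succ Y)\prec B$, where a trivial $A$ or $B$ is omitted.

The anticyclic structure \cite[Thm.~4.1]{anticyclic} is the family of
linear maps $\tau$ on the spaces $\dend(n)$ determined by
\begin{equation}
  \label{generators}
  \tau(Y)=-Y,\qquad \tau({\prec})={\succ},\qquad
  \tau({\succ})=-({\prec}+{\succ})
\end{equation}
and, for $a\in\dend(n)$, by the rules
\begin{equation}
  \label{rules}
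  \tau(a\circ_i b)=\tau(a)\circ_{i+1}b\quad(i<n),\qquad
  \tau(a\circ_n b)=-\tau(b)\circ_1\tau(a).
\end{equation}
It satisfies $\tau^{n+1}=\Id$ on $\dend(n)$.

\subsection{Fractions}

Let $\MM(n)=\kk(x_0,\dots,x_n)$ and $\rho f=f(x_1,\dots,x_n,x_0)$.
Define a linear map $\phi:\dend(n)\to\MM(n)$ by
\[
  \phi(T)=\prod_{i=1}^n\frac{1}{x_{r_i-1}-x_{\ell_i}} .
\]
Equivalently, with $\phi(|)=1$ and $k$ the root of $A\vee B$,
\begin{equation}
  \label{recphi}
  \phi(A\vee B)=
  \frac{\phi(A)(x_0,\dots,x_{k-1})\;\phi(B)(x_k,\dots,x_n)}{x_n-x_0}.
\end{equation}
The next statement and its proof come from \cite{moulds}, where they
are written with the variables $x_i-x_{i-1}$ and the inverse rotation.

\begin{proposition}
  \label{rotation}
  One has $\phi\,\tau=\rho\,\phi$.
\end{proposition}

\begin{proof}
  For $f\in\MM(n)$, $g\in\MM(m)$ and $N=n+m-1$, let $f\circ_i g$ be
  \[
    (x_{i+m-1}-x_{i-1})\,f(x_0,\dots,x_{i-1},x_{i+m-1},\dots,x_N)\,
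    g(x_{i-1},\dots,x_{i+m-1}).
  \]
  With the variables at the corners of a polygon, an iterated composite
  has one factor for each cell and each diagonal of a dissection,
  whatever the order of composition. So $\MM$ is an operad, with unit
  $1/(x_1-x_0)$. The map $\rho$ obeys the rules \eqref{rules}. Indeed,
  for $i<n$ it moves the arguments of $g$ one step to the right, and
  \[
    \rho(f\circ_n g)=(x_0-x_n)\,f(x_1,\dots,x_n,x_0)\,
    g(x_n,\dots,x_N,x_0)=-\rho g\circ_1\rho f .
  \]

  The fractions
  \[
    \phi({\prec})=\frac1{(x_2-x_0)(x_2-x_1)},\qquad
    \phi({\succ})=\frac1{(x_2-x_0)(x_1-x_0)}
  \]
  satisfy \eqref{relations}: with $u_j=x_j-x_{j-1}$, both sides of the
  $j$th relation equal $u_j/\bigl(u_1u_2u_3(x_3-x_0)\bigr)$. They
  therefore define a morphism of operads $\dend\to\MM$. Its value on
  $(A\succ Y)\prec B$ is given by the recursion \eqref{recphi}, so this
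  morphism is $\phi$. Finally, $\rho$ acts on the unit and on these two
  fractions as in \eqref{generators}. Thus $\phi\tau$ and $\rho\phi$
  agree on generators, and by \eqref{rules} they agree everywhere.
\end{proof}

\section{The Coxeter transformation}

The classes of simple modules identify the Grothendieck group of the
bounded derived category of $\TT(n)$ with the free abelian group on the
trees of degree $n$. The Auslander--Reiten translation induces on it
the Coxeter transformation $\theta=-L(L^t)^{-1}$, where $L_{U,T}$ is
$1$ if $U\le T$ and $0$ otherwise (see \cite{happel}; the conventions
are those of \cite{coxeter}). We let this matrix act on $\dend(n)$.

The columns of $L$ and of $L^t$ are two bases of $\dend(n)$, namely
\[
  I_T=\sum_{U\le T}U\qquad\text{and}\qquad P_T=\sum_{U\ge T}U ,
\]
and the formula for $\theta$ says that
\begin{equation}
  \label{theta}
  \theta(P_T)=-I_T .
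\end{equation}

\section{Periodicity Theorem}
\label{periodicity}

\begin{theorem}[Chapoton]
  \label{main}
  For every $n\ge1$, the maps $\tau$ and $(-1)^n\theta^2$ coincide on
  $\dend(n)$.
\end{theorem}

\begin{corollary}
  The Coxeter transformation of $\TT(n)$ has order dividing $2n+2$.
\end{corollary}

\begin{proof}
  Taking $\kk=\mathbb{Q}$, one gets
  $\theta^{2n+2}=(-1)^{n(n+1)}\tau^{n+1}=\Id$.
\end{proof}

\subsection{Proof of the main theorem}

Let $p_i$ be the parent of the vertex $i$ in $T$, with $p_i=n+1$ if $i$
is the root. Define a second linear map, with values in
$\kk(x_1,\dots,x_{n+1})$, by
\[
  \psi(T)=\prod_{i=1}^n\frac1{x_i-x_{p_i}} .
\]
Equivalently, with $\psi(|)=1$ and $k$ the root of $A\vee B$,
\begin{equation}
  \label{recpsi}
  \psi(A\vee B)=
  \frac{\psi(A)(x_1,\dots,x_k)\;\psi(B)(x_{k+1},\dots,x_n,x_k)}
       {x_k-x_{n+1}} .
\end{equation}

\begin{proposition}
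  \label{products}
  For every tree $T$ of degree $n$,
  \begin{equation}
    \label{lower}
    \phi(I_T)=\prod_{i=1}^n\frac1{x_i-x_{\ell_i}},\qquad
    \psi(I_T)=\prod_{i=1}^n\frac1{x_i-x_{r_i}} .
  \end{equation}
\end{proposition}

\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. Let $K$ be the
  right branch of $T$. With $\vee$ extended bilinearly, Lemma \ref{cut}
  reads
  \[
    I_T=\sum_{k\in K} I_{T_{<k}}\vee I_{T_{>k}} .
  \]
  Cutting at $k$ changes no $\ell_i$, so \eqref{recphi} and the
  induction hypothesis give
  \[
    \phi(I_T)=\frac1{x_n-x_0}\sum_{k\in K}\,\prod_{i\ne k}
    \frac1{x_i-x_{\ell_i}}
    =\frac{\sum_{k\in K}(x_k-x_{\ell_k})}{x_n-x_0}\,
    \prod_{i=1}^n\frac1{x_i-x_{\ell_i}} .
  \]
  The sum in the numerator telescopes to $x_n-x_0$.

  Now use \eqref{recpsi} in the same way. A vertex $i\notin K$
  contributes $1/(x_i-x_{r_i})$ to every term. A vertex
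  $i\in K\setminus\{k\}$ contributes $1/(x_i-x_k)$ to the term of index
  $k$: for $i<k$ because $r_i$ becomes $k$, and for $i>k$ because the
  last argument of $\psi(B)$ in \eqref{recpsi} is $x_k$. Hence
  \[
    \psi(I_T)=\Bigl(\prod_{i\notin K}\frac1{x_i-x_{r_i}}\Bigr)
    \sum_{k\in K}\frac1{x_k-x_{n+1}}
    \prod_{i\in K\setminus\{k\}}\frac1{x_i-x_k} .
  \]
  The sum is the partial fraction expansion of
  $\prod_{i\in K}1/(x_i-x_{n+1})$ in the variable $x_{n+1}$, and
  $r_i=n+1$ for $i\in K$.
\end{proof}

\begin{corollary}
  \label{injective}
  The map $\phi$ is injective.
\end{corollary}

\begin{proof}
  As $(\ell_i)$ determines $T$, it suffices that the products
  $\prod_i1/(x_i-x_{\ell_i})$, over all sequences with $0\le\ell_i<i$,
  be linearly independent. This follows by induction on $n$: only the
  last factor contains $x_n$, and its $n$ possible values are linearly
  independent over $\kk(x_0,\dots,x_{n-1})$.
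\end{proof}

From now on we put $x_{n+1}=x_0$. Then $\psi$ also takes values in
$\MM(n)$, and $\rho(x_j)=x_{j+1}$ for $0\le j\le n$.

\begin{corollary}
  For every tree $T$ of degree $n$,
  \begin{equation}
    \label{upper}
    \phi(P_T)=\prod_{i=1}^n\frac1{x_{r_i-1}-x_{i-1}},\qquad
    \psi(P_T)=\prod_{i=1}^n\frac1{x_i-x_{\ell_i}} .
  \end{equation}
\end{corollary}

\begin{proof}
  The mirror image sends $I_{\overline T}$ to $P_T$, replaces each
  index $j$ by $n+1-j$, and exchanges $\ell$ with $r$. So for every
  tree $U$, the substitution $x_j\mapsto-x_{n-j}$ takes
  $\phi(\overline U)$ to $\phi(U)$, and $x_j\mapsto x_{n+1-j}$ takes
  $\psi(\overline U)$ to $\psi(U)$. Apply these substitutions to the
  two formulas \eqref{lower} for $\overline T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Comparing \eqref{lower} with \eqref{upper} gives
  \[
    \phi(I_T)=\psi(P_T)\qquad\text{and}\qquad
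    \psi(I_T)=(-1)^n\rho\,\phi(P_T).
  \]
  By \eqref{theta}, this means that $\phi\,\theta=-\psi$ and
  $-\psi\,\theta=(-1)^n\rho\,\phi$. With Proposition \ref{rotation},
  \[
    \phi\,\theta^2=-\psi\,\theta=(-1)^n\rho\,\phi=(-1)^n\phi\,\tau .
  \]
  Since $\phi$ is injective, $\theta^2=(-1)^n\tau$.
\end{proof}

\end{document}
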